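\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}

\begin{center}
{\Large\bf Composite Vectors in Top Condensation:\\[1mm]
Mass Bounds from the Ward Identity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The predictions of top condensation by heavy vector exchange presuppose that the Higgs doublet is the only light bound state. Earlier support for this came from a qualitative renormalization group argument. We prove it at leading order in $1/N_c$, for Feynman gauge exchange at vanishing Higgs background, with all higher dimensional operators summed. For arbitrary chiral couplings of any strength, the zero momentum Bethe--Salpeter kernel of the current channels is at most $1-Z$, where $Z$ is the residue of the fermion pole. These channels therefore have no critical point. Their bound states and resonances are heavier than $ZM/30$, where $M$ is the lightest mediator mass. For vector--like couplings up to the chiral transition they are heavier than $M/15$, whatever the cutoff. Finally we bound the masses of the remaining states with spin, and show that the tuning of the Higgs mass is quadratic up to one logarithm.
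\end{abstract}

\section{Introduction}

In top condensation the Higgs doublet is a bound state of third generation quarks. The electroweak scale is separated from the scale of the binding force by tuning a coupling to its critical value \cite{mty,bhl}. With unrestricted higher dimensional operators this idea makes no predictions \cite{has,zinn}. One therefore derives the operators from a definite interaction, usually the exchange of heavy coloured vector bosons \cite{topcolour}. Such an interaction also acts in the vector channels, and one has to know whether it leaves light states there.

Blumhofer, Dawid and Manus \cite{bdm} argued from the renormalization group that it does not. They supposed that a small mass can only be supplied by the condensate. This leaves open whether a vector channel has a critical point of its own, to which a second coupling could be tuned, and it gives no numerical bound. The question is not empty. Composite vectors from current--current interactions are an old idea \cite{bj}, and light ones have been proposed in settings related to top condensation \cite{kos,dmi}. For massless exchange, numerical ladder calculations find vector masses that vanish at the chiral transition \cite{hky}. The Weinberg--Witten theorem \cite{ww} excludes massless vectors charged under a conserved covariant current, but says nothing about neutral or merely light ones. We know of no earlier lower bound on the mass of composite vectors for massive exchange. In the scalar channel, Hill \cite{hill1,hill2} has recently argued that the finite range of the force changes the tuning from quadratic to linear.

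Section~\ref{hve} defines the model and constructs the fermion propagator at every coupling. In section~\ref{irl} the Ward identity shows that the current channels never become critical, and limits the size of their four--fermion operators. Section~\ref{cv} turns this into the mass bounds (\ref{m1}) and (\ref{m2}), which are our main result. Section~\ref{hc} treats the states with spin in the Higgs channel and the tuning of the Higgs mass. In section~\ref{con} we study the strong coupling limit and compare with earlier work.

\section{Heavy Vector Exchange}
\label{hve}

We couple $\psi_L=(t_L,b_L)$ and $t_R$ to any number of colour adjoint vectors, with real couplings $g_{iL},g_{iR}$ and Euclidean propagators
\beq
\delta_{\mu\nu}\Delta_i(q),\qquad
\Delta_i=\frac1{q^2+M_i^2}-\frac1{q^2+\Lambda^2},\qquad M\le M_i<\Lambda .
\label{model}
\eeq
As in \cite{bdm} the vectors have no self--interaction, and as in \cite{hill2} we use Feynman gauge. Expanding in $q^2$ gives the higher dimensional operators of \cite{bdm}, up to regulator terms and terms containing the divergence of the current. We do not expand.

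For $N_c\to\infty$ at fixed $g^2N_c$ only rainbow self--energies and colour singlet ladders survive. Equations of this kind go back to \cite{mn}. There are two current channels, $L$ for $\overline\psi_L\psi_L$ and $R$ for $\overline t_Rt_R$, and the Higgs channel $H$ for $\overline t_R\psi_L$. Their interactions are
\[
D_L=N_c\sum_ig_{iL}^2\Delta_i,\qquad D_R=N_c\sum_ig_{iR}^2\Delta_i,\qquad
D_H=2N_c\sum_ig_{iL}g_{iR}\Delta_i .
\]
Each of them, and its Fourier transform $V$, has the form
\beq
D(q)=16\pi^2\int_{M^2}^{\Lambda^2}\frac{d\mu^2\,a(\mu^2)}{(q^2+\mu^2)^2},
\qquad V(r)=2\int_{M^2}^{\Lambda^2}d\mu^2\,a(\mu^2)K_0(\mu r),
\label{class}
\eeq
with $r=|x|$ and $a$ bounded. For example $16\pi^2a_L=N_c\sum_{M_i\le\mu}g_{iL}^2$. We use only (\ref{class}) and $a\ge0$. Positivity is automatic for $L$ and $R$. For statements about $H$ we assume it; it holds if all $g_{iL}g_{iR}\ge0$. We work at vanishing Higgs background, where the fields and mass parameters of the effective Lagrangian are defined.

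We write $\int_k=\int d^4k/(2\pi)^4$, and $Df$ for the convolution $\int_kD(p-k)f(k)$, which is multiplication by $V$ in position space. Define $\eta$ by $2pk\cosh\eta=p^2+k^2+\mu^2$. The Chebyshev expansion reads
\beq
\frac1{(p-k)^2+\mu^2}=\frac1{pk}\sum_{l\ge0}e^{-(l+1)\eta}\,U_l(\cos\theta).
\label{cheb}
\eeq
Differentiating in $\mu^2$ gives the action of $D$ on the $O(4)$ partial wave $l$,
\beq
(D_lf)(p)=\frac2p\int_0^\infty k^2dk\,f(k)\int_{|\tau|}^\infty d\eta\;a\,e^{-(l+1)\eta},
\qquad\tau=\ln\frac kp .
\label{pw}
\eeq
These kernels are non--negative and decrease with $l$. To such kernels the Schur test applies: if $D(w\phi)\le c\,\phi$ for positive functions $w,\phi$, then $\|V^{1/2}wV^{1/2}\|=\|w^{1/2}Dw^{1/2}\|\le c$. The same holds in each partial wave.

The propagator of either chirality is $-i\slashed F$, where $F=\sigma/\sigma^2$ and $\sigma_\mu=p_\mu A(p^2)$. The rainbow equation is
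\beq
\sigma=p+DF,\qquad\text{that is}\qquad A=\Phi[A]:=1+\frac1pD_1\frac1{kA}.
\label{rain}
\eeq
We need its solution in spectral form.\footnote{Spectral representations have been used to solve such equations numerically \cite{spec}.} Put $s=p^2$ and suppose that $u:=1/(sA)=\int d\rho(m^2)/(s+m^2)$ with a probability measure $\rho$. One Feynman parameter gives
\beq
\Phi[A](s)=1+\int d\mu^2a\int d\rho\int_0^1\frac{z\,dz}{1-z}
\Big[s+\frac{\mu^2}{1-z}+\frac{m^2}z\Big]^{-1}
=1+\int_{M^2}^\infty\frac{d\omega(s')}{s+s'}
\label{stie}
\eeq
with $\omega\ge0$. If $f\ne0$ is a Stieltjes function, so is $1/(sf)$ \cite[ch.~7]{ssv}. Hence all iterates starting from $A=1$ have the form (\ref{stie}).

Every $A\ge1$ obeys $1\le\Phi[A]\le\Phi[1]\le A_*:=1+\frac12\int a\,d\mu^2/\mu^2$. If two such functions have a ratio between $1/t$ and $t$, then $\Phi[A]-1\le t(\Phi[\tilde A]-1)$, so that
\[
\Phi[A]/\Phi[\tilde A]\le1+(t-1)(1-1/A_*).
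\]
The iteration thus converges uniformly to the unique positive solution. The measures $d\omega/s'$ are bounded, and $A\le\Phi[1]\to1$ for $s\to\infty$, so the limit again has the form (\ref{stie}). It is analytic and positive for $s>-M^2$. Therefore
\beq
u=\frac Zs+u^c,\qquad u^c=\int_{M^2}^\infty\frac{d\rho(m^2)}{s+m^2},\qquad
Z=\frac1{A(0)}\ge\frac1{A_*}.
\label{kl}
\eeq
With $\beta:=d\ln|\sigma|/d\ln p=1+2sA'/A$, the form (\ref{stie}) also implies
\beq
-1\le\beta\le1,\qquad\frac{M^2}{s+M^2}\le ZA\le\frac2{3-\beta}.
\label{prop}
\eeq
The last inequality is the convexity relation $A(0)\ge A-sA'$.

Now we sum the ladders at total momentum $Pn$, where $n$ is a real unit vector:
\beq
T=D+DGD+\dots=V^{1/2}(1-\K)^{-1}V^{1/2},\qquad\K(P)=V^{1/2}GV^{1/2}.
\label{T}
\eeq
Here $G=b\big(F_1(k_+),F_2(k_-)\big)$, with $k_\pm=k\pm Pn/2$, and $F_1,F_2$ belong to the two constituents. In the Higgs channel the vertex is a scalar, because $\gamma_\mu[\gamma_\nu,\gamma_\rho]\gamma_\mu=0$, and $b(p,q)=p\cdot q$. In the current channels the vertex is $\slashed v(k)$ on one chirality, and $b(p,q)$ is the map $\slashed v\to-\slashed q\slashed v\slashed p$. In both cases
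\beq
\|b(p,q)\|\le\|\slashed p\|\,\|\slashed q\|,
\label{b}
\eeq
also for complex vectors. A bound state or resonance requires that $1-\K(P)$ is not invertible.

In each channel we put
\[
w=|F_1||F_2|,\qquad\kappa=\|V^{1/2}wV^{1/2}\|.
\]
The function $k^2w$ increases and is at most one, so $\kappa$ is finite by Hardy's inequality. In the Higgs channel $\kappa_H$ is the top of the spectrum of $\K(0)$. Top condensation is tuned to $\kappa_H\simeq1$.

\section{Relevant and Irrelevant Operators}
\label{irl}

An operator suppressed by $M$ becomes relevant at low energies when an eigenvalue of $\K(0)$ is tuned to one. Can this happen in a current channel? With bare propagators it could, since $\K_L(0)$ would be proportional to $g_L^2$ and $g_R$ would remain free to tune $\kappa_H$. But the self--energy is of the same order in $1/N_c$, and it changes the answer.

At $P=0$ the current channels have $G=w\,(1-2\hat k\hat k)$ with $w=u/A$. This is positive on tangential fields $v(k)$ and negative on radial ones. The operator $\K(0)$ commutes with rotations. We treat separately the fields in the vector representation of $SO(4)$, which are spanned by
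\beq
v=v_1(|k|)\,\hat e+v_2(|k|)\,\hat k\,(\hat k\cdot\hat e)
\label{vec}
\eeq
with constant unit vectors $\hat e$, and their orthogonal complement.

In the complement every Cartesian component has zero spherical average, so only $l\ge1$ occurs. Eq.~(\ref{rain}) says that
\[
D_1(w|\sigma|)=(1-1/A)\,|\sigma|\le(1-Z)\,|\sigma| .
\]
Since $G\le w$, the Schur test and (\ref{pw}) give $\K(0)\le1-Z$ on the complement.

The fields (\ref{vec}) include the local current and have an $l=0$ part. Here we use the Ward identity, which is the derivative of (\ref{rain}):
\beq
\partial\sigma=1+D\,\partial F,\qquad
\partial\sigma=A\,[1-(1-\beta)\hat k\hat k],\qquad
\partial F=G\,\partial\sigma=u\,[1-(1+\beta)\hat k\hat k].
\label{ward}
\eeq
The matrix $\partial F$ need not be positive. In four dimensions, however, (\ref{prop}) gives
\beq
\tr[\partial F(p)\,\partial F(k)]=u_pu_k\big[2-\beta_p-\beta_k+(1+\beta_p)(1+\beta_k)\cos^2\theta\big]\ge0 .
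\label{pos}
\eeq
For a real radial function $h$ put $y=h\,\hat e\cdot\partial\sigma$ and $f=Gy=h\,\hat e\cdot\partial F$.\footnote{Comparing a fluctuation with the translation mode is a device familiar from the stability of Ginzburg--Landau vortices \cite{mir}.} The forms $\langle f,Df\rangle$ and $\langle y,Gy\rangle$ do not depend on $\hat e$, so we sum over four orthogonal directions. Because of (\ref{pos}) we may use $2h(p)h(k)\le h(p)^2+h(k)^2$ under the double integral. With (\ref{ward}) this gives
\begin{align*}
4\langle f,Df\rangle&\le\int_kh^2\,\tr[\partial F(\partial\sigma-1)]
=\int_kh^2u\,\big[A(3-\beta^2)-(3-\beta)\big],\\
4\langle y,Gy\rangle&=\int_kh^2u\,A(3-\beta^2).
\end{align*}
Let $\lambda=1-Z$, which is positive unless $D=0$. The last inequality in (\ref{prop}) yields
\begin{align}
4\big[\lambda\langle y,Gy\rangle-\langle f,Df\rangle\big]
&\ge\int_kh^2u\,\big[3-\beta-ZA(3-\beta^2)\big]\nonumber\\
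&\ge\int_kh^2u\,\frac{3(1-\beta)^2}{3-\beta}\;\ge\;0 .
\label{key}
\end{align}

By rotation symmetry it suffices to test $\K(0)$ on real fields $\chi$ of the form (\ref{vec}) with one fixed $\hat e$. Then $v=V^{1/2}\chi$ has the same form. We choose $h=v_1/A$. This makes $v-y$ radial, and $\int_kwy^2$ is finite because $|\beta|\le1$. Using (\ref{key}),
\begin{align*}
0\le\lambda^{-1}\|\lambda\chi-V^{1/2}f\|^2
&\le\lambda\|\chi\|^2-2\langle y,Gv\rangle+\langle y,Gy\rangle\\
&=\lambda\|\chi\|^2-\langle\chi,\K(0)\chi\rangle+\langle v-y,G(v-y)\rangle .
\end{align*}
The last term is not positive. We conclude that for all couplings, masses and cutoffs
\beq
\boxed{\;\K_L(0)\le1-Z_L,\qquad\K_R(0)\le1-Z_R\;}
\label{gap}
\eeq
The current channels have no critical point to which one could tune.

This also limits the size of the operators. At tree level the current--current contact coupling is $C_{\rm tree}=D(0)=\int d^4x\,V$. The resummed coupling is the amplitude (\ref{T}) at zero momenta, times $Z^2$ for the four legs:
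\beq
0\le C_{\rm eff}=Z^2\big\langle V^{1/2}\hat e,(1-\K(0))^{-1}V^{1/2}\hat e\big\rangle\le Z\,C_{\rm tree}.
\label{size}
\eeq
However strong the interaction is, the dynamics never enhances these operators.

We shall also need a bound on $\kappa$. The trace of (\ref{ward}) reads $A(3+\beta)=4+D(w\phi)$ with $\phi=A(3-\beta)$. Since $3+\beta\le2(3-\beta)$, the Schur test gives
\beq
\kappa_L,\ \kappa_R\le2 .
\label{kap}
\eeq

\section{Composite Vectors}
\label{cv}

How light can a composite vector be? It would decay into the massless fermions, so we must look for poles on the second sheet as well. The invariant mass squared is $-P^2$. The physical sheet is $|\arg P|<\pi/2$, and the range up to $|\arg P|=\pi$ covers the continuation through the cut from either side. We put $\epsilon=|P|/M<1/2$ and estimate $\K(P)-\K(0)$ on this whole range, in all three channels, in terms of $\kappa$ alone.

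Complex momenta produce growing exponentials in position space. Since $e^tK_0(t)$ decreases, (\ref{class}) gives
\beq
e^{cMr}V(r)\le V\big((1-c)r\big),\qquad0\le c<1 .
\label{dil}
\eeq
Rescaling $x$, and using $w(tk)\le w(k)/t^2$ for $t\le1$, we get
\beq
\|fV^{1/2}w^{1/2}\|\le\frac{\sqrt\kappa}{1-c}\qquad\text{if }|f(x)|\le e^{cMr/2}.
\label{wt}
\eeq
Next consider $J=\int_kD(k)^2/k^2$. From $w\ge Z_1Z_2/k^2$ we have $Z_1Z_2J\le\langle V,wV\rangle\le\kappa D(0)$. From $D(k)\ge D(0)(1+k^2/M^2)^{-2}$ we have $J\ge D(0)^2M^2/48\pi^2$. Together these give
\beq
Z_1Z_2D(0)\le\frac{48\pi^2\kappa}{M^2},\qquad(Z_1Z_2)^2J\le\frac{48\pi^2\kappa^2}{M^2}.
\label{J}
\eeq

Following (\ref{kl}) we write $F=ZF^0+F^c$, with $F^0=k/k^2$ and $F^c=k\,u^c$. Then
\beq
G=Z_1Z_2\,b(F^0_+,F^0_-)+b(Z_1F^0_+,F^c_{2-})+b(F^c_{1+},F_{2-}),
\label{split}
\eeq
where $\pm$ indicates the argument $k_\pm$.

We begin with the last two terms. In each we shift $k$ so that only $F^c$ depends on $P$. The term becomes $UX(P)U^{-1}$ with $U=e^{\mp iPn\cdot x/2}$, and this expression provides the analytic continuation. The matrix $-i\slashed k/(k^2+m^2)$ is the mean of the two resolvents $(i\slashed k\pm m)^{-1}$, which have norm $(k^2+m^2)^{-1/2}$. The resolvent identity and $m\ge M$ give
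\[
\|\slashed F^c(k\pm Pn)-\slashed F^c(k)\|\le\frac{|P|\,u^c}{1-\epsilon}.
\]
By (\ref{prop}), $u^c=u(1-ZA)\le|F|\,k/(k^2+M^2)\le|F|/2M$. Hence (\ref{b}) gives, for each $k$,
\[
\|X(0)\|\le w,\qquad\|X(P)-X(0)\|\le\frac{\epsilon\,w}{2(1-\epsilon)} .
\]
The phases obey $|U^{\pm1}|\le e^{\epsilon Mr/2}$ and
\[
|U^{\pm1}-1|\le\frac{\epsilon Mr}2\,e^{\epsilon Mr/2}\le\frac{2\epsilon}{e(1-\epsilon)}\,e^{(1+\epsilon)Mr/4}.
\]
We write $UX(P)U^{-1}-X(0)$ as
\[
U[X(P)-X(0)]U^{-1}+(U-1)X(0)U^{-1}+X(0)(U^{-1}-1)
\]
and apply (\ref{wt}) on both sides of each piece. The two terms of (\ref{split}) then change $\K$ by at most
\beq
\Big(1+\frac{16}e\Big)\frac{\kappa\,\epsilon}{(1-\epsilon)^3}\le\frac{6.9\,\kappa\,\epsilon}{(1-\epsilon)^3}.
\label{cont}
\eeq

The first term of (\ref{split}) contains the two--fermion cut. We introduce a Feynman parameter $z$, with $\xi=\sqrt{z(1-z)}$ and $\zeta=\xi Pr$. The Fourier transform $G^0_P$ of $b(F^0_+,F^0_-)$ is
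\begin{align}
8\pi^2r^2G^0_P(x)&=\int_0^1dz\,e^{-i(z-\frac12)Pn\cdot x}\Big[W(\zeta)+iPr\,\zeta K_1(\zeta)\,O-\zeta^2K_0(\zeta)\,b(n,n)\Big],\label{G0}\\
W(\zeta)&=\zeta K_1(\zeta)\sum_\mu b(\hat e_\mu,\hat e_\mu)-\zeta^2K_2(\zeta)\,b(\hat x,\hat x).\nonumber
\end{align}
Here $O=(1-z)\,b(n,\hat x)-z\,b(\hat x,n)$ has norm at most one. We have $W(0)=4\hat x\hat x$ in the current channels and $W(0)=2$ in the Higgs channel. In both cases $\|W'\|\le4|\zeta K_0|+|\zeta^2K_1|$.

The functions $e^\zeta K_0$ and $\zeta e^\zeta K_1$ equal $\int_0^\infty e^{-t}[t(t+2\zeta)]^{\mp1/2}dt$. In the first integral we rotate the ray by $\pi/4$ into the half plane of $\zeta$, so that $|t+2\zeta|\ge\sqrt2|\zeta|$. In the second we bound the root by $t+|\zeta|$. For $|\arg\zeta|\le\pi$ this gives
\[
|K_0(\zeta)|\le\sqrt{\pi/|\zeta|}\;|e^{-\zeta}|,\qquad|\zeta K_1(\zeta)|\le(1+|\zeta|)\,|e^{-\zeta}| .
\]
Put $Y=|P|r$. Since $(z-\frac12)^2+\xi^2=\frac14$, the modulus of the phase in (\ref{G0}) times $\max(1,|e^{-\zeta}|)$ is at most $e^{Y/2}$. The $z$--average of the phase differs from one by at most $Y^2e^{Y/2}/24$. Integrating $W'$ from $0$ to $\zeta$ we find
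\begin{multline*}
8\pi^2r^2\|G^0_P-G^0_0\|\le e^{Y/2}\int_0^1dz\,\Big[\frac{Y^2}6+Y(1+\xi Y)\\
+\frac{11\sqrt\pi}3(\xi Y)^{3/2}+\frac{(\xi Y)^2}2+\frac{(\xi Y)^3}3\Big].
\end{multline*}
The averages of $\xi$ and $\xi^2$ are $\pi/8$ and $1/6$. Those of $\xi^{3/2}$ and $\xi^3$ are at most $6^{-3/4}$ and $1/12$. The integral is therefore at most
\[
Y\,(1+1.7\sqrt Y+0.65\,Y+0.03\,Y^2)\le2.4\,Ye^{Y/2},
\]
where we used $1.7\sqrt Y\le1.4+0.52\,Y$. Thus
\[
\|G^0_P(x)-G^0_0(x)\|\le\frac{2.4\,|P|\,e^{|P|r}}{8\pi^2r}.
\]
We bound the corresponding change of $\K$ by a Hilbert--Schmidt integral. By (\ref{dil}), a rescaling and (\ref{J}), its square is at most
\begin{multline}
\Big(\frac{2.4|P|Z_1Z_2}{8\pi^2}\Big)^2\int d^4x\,d^4x'\,\frac{V(r)V(r')\,e^{2|P|(r+r')}}{|x-x'|^2}\\
\le\frac{(2.4|P|Z_1Z_2)^2J}{16\pi^2(1-2\epsilon)^6}\le\Big(\frac{4.16\,\kappa\,\epsilon}{(1-2\epsilon)^3}\Big)^2 .
\label{pole}
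\end{multline}
At $\epsilon=1/15$ the coefficients of $\kappa\epsilon$ in (\ref{cont}) and (\ref{pole}) add up to less than $14.9$. So in every interacting channel
\beq
\|\K(P)-\K(0)\|<15\,\kappa\,|P|/M\qquad\text{for }0<|P|\le M/15 .
\label{lip}
\eeq

Now let $m_V=|P|$ be the modulus of the complex mass of any pole in a current channel, of any spin. By (\ref{gap}) the inverse of $1-\K(0)$ has norm at most $1/Z$. By (\ref{kap}) and (\ref{lip}), $1-\K(P)$ stays invertible for $30|P|\le ZM$. For arbitrary chiral couplings we therefore have
\beq
\boxed{\;m_V>\frac{ZM}{30}\;}\qquad\text{with}\qquad
\frac1Z\le1+\frac{N_c}{32\pi^2}\sum_ig_i^2\ln\frac{\Lambda^2}{M_i^2},
\label{m1}
\eeq
where $Z$ and $g_i$ refer to the chirality in question.

For vector--like couplings $g_{iL}=g_{iR}$, as in topcolour, we can do better. Here $D_H=2D_L=2D_R$, so $\|\K_{L,R}(0)\|\le\kappa_{L,R}=\kappa_H/2$. Eq.~(\ref{lip}) gives $\|\K_{L,R}(P)\|<\kappa_H(1+15\epsilon)/2$, and hence
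\beq
\boxed{\;m_V>\frac M{15}\,\min\Big\{1,\frac{2-\kappa_H}{\kappa_H}\Big\}\;}
\label{m2}
\eeq
Up to and at the critical point this is $m_V>M/15$. The number of mediators, their spectrum above $M$ and the cutoff have all dropped out.

\section{The Higgs Channel}
\label{hc}

The Higgs channel also contains states with spin, namely orbital excitations of the doublet. Can they follow the scalar down? They consist of partial waves $l\ge1$, and $\K(P)$ conserves spin. By (\ref{pw}), the operator $w^{1/2}D_lw^{1/2}$ is represented on $L^2(d\ln k)$ by the kernel
\beq
j_l(p,k)=2pk\sqrt{w(p)w(k)}\int_{|\tau|}^\infty d\eta\;a\,e^{-(l+1)\eta}.
\label{j}
\eeq
Let $\bar a=\sup a_H$ and $d=(4+2\bar a)^{-1/2}$. We use $k^2w\le1$ and
\[
e^{-2\eta}\le(1-d)\,e^{-\eta}+e^{-\eta}(e^{-\eta}-1+d)_+ .
\]
This bounds $j_l$, for $l\ge1$, by $(1-d)j_0$ plus a convolution kernel in $\tau$. Since $\ln(1/t)\le\frac32(1-t)$ on $[\frac12,1]$, the norm of the latter is
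\[
4\bar a\int_{1-d}^1(t-1+d)\ln\frac1t\,dt\le\bar a\,d^3\le\frac d2 .
\]
For $\kappa_H\le1+d/4$, which includes the critical region, it follows that $\K(0)\le1-d(1+d)/4$ on $l\ge1$. By (\ref{lip}), every pole with non--zero spin then has
\beq
m>\frac M{60\sqrt{4+2\bar a}} .
\label{m3}
\eeq

The scalar itself can be made light, and we now ask at what price. For $\kappa_H>1$ the negative mass parameter $-\mu_H^2$ of the doublet appears as a tachyon pole: the top of the spectrum of $\K_H(P)$ equals one at the real momentum $P=\mu_H$.

For real $P$ a unitary shift turns $G$ into $F_L(k)\cdot F_R(k-Pn)$. On a radial trial function we may average over $n$. Put $Q=k^2+P^2+m^2$, and let $t=e^{-\eta}$ with $2kP\cosh\eta=Q$. Eq.~(\ref{cheb}) gives
\begin{align*}
\Big\langle\frac{k\cdot(k-Pn)}{(k-Pn)^2+m^2}\Big\rangle_n=\frac kP\,t-\frac{t^2}2
&\ge\frac{k^2}Q\Big(1-\frac{P^2}{2Q}\Big)\\
&\ge\frac{k^2}{k^2+m^2}\Big(1-\frac32\,\frac{P^2}{k^2+P^2}\Big).
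\end{align*}
The first inequality holds because $kP/Q\le t\le k/P$. Integrating with $d\rho_R(m^2)$ gives $\langle G\rangle_n\ge w\,[1-\frac32P^2/(k^2+P^2)]$.

By (\ref{pw}) there are normalized radial $\chi$ for which $B=V^{1/2}\chi$ makes $\int_kwB^2$ arbitrarily close to $\kappa_H$. The Schwarz inequality gives $B(k)^2\le D_H(0)$, and (\ref{prop}) gives $k^2w\le Z_LZ_R(1+k^2/M^2)^2$. With (\ref{J}), for $\epsilon=P/M\le1$,
\begin{align*}
\int_k\frac{M^2wB^2}{k^2+P^2}
&\le\kappa_H+3\kappa_H\int_0^{1-\epsilon^2}ds\,(1+s)^2\Big[\frac1{s+\epsilon^2}-1\Big]\\
&\le3\kappa_H\Big[\ln\frac1{\epsilon^2}+\frac12+\epsilon^2\Big].
\end{align*}
In the last step the part $2s+s^2$ of $(1+s)^2$ contributes at most $\int_0^1(2+s)(1-s)\,ds=7/6$ to the integral. At $P=\mu_H$ we have $\langle\chi,\K_H\chi\rangle\le1$. For $\mu_H^2\le M^2/2$ we conclude that
\beq
1-\frac1{\kappa_H}\le\frac92\,\frac{\mu_H^2}{M^2}\Big(\ln\frac{M^2}{\mu_H^2}+1\Big).
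\label{tune}
\eeq
No choice of attractive mediators improves the quadratic tuning of $\kappa_H$ by more than one logarithm.

\section{Connections to Other Approaches}
\label{con}

In contact models a composite vector becomes light as the current coupling grows \cite{bj}. A trace of this survives here: the gap in (\ref{gap}) cannot be replaced by a positive number independent of the coupling. To see this let $a=g^2a_0$, with $a_0\ne0$ fixed. Fields $v_\mu=\Omega_{\mu\nu}k_\nu f(|k|)$ with antisymmetric $\Omega$ are tangential, so on them $\K(0)$ is positive and has the norm of $j_1$. Eqs.~(\ref{j}) and (\ref{rain}) can be written as
\beq
j_1=\frac{g^2}{|\sigma(p)||\sigma(k)|}\int d\mu^2\,\frac{a_0\,e^{-2\eta}}{\sinh\eta},\qquad
\int d\tau\,j_1e^{2\tau}=1-\frac1{A(p^2)} .
\label{sum}
\eeq
By (\ref{prop}), the ratio $|\sigma(k)|/|\sigma(p)|$ lies between $e^{-|\tau|}$ and $e^{|\tau|}$. For $p\ge2\Lambda$ and $|\tau|\le1$ we have $\eta\le2(|\tau|+\Lambda/p)$. Keeping only this range in the sum rule gives $\sigma(p)^2\ge c\,g^2\ln(p/\Lambda)$, with $c>0$ depending only on $a_0$. In particular $1/A(p^2)\to0$ for $g\to\infty$.

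Now fix $0<\vartheta<\frac12$. We use $\eta\ge|\tau|$, together with this lower bound on $|\sigma(k)|$ for $k>p$ and the ratio bound for $k<p$. The range $|\tau|>\vartheta$ then contributes at most $C_\vartheta/\ln(p/\Lambda)$ to the sum rule, uniformly in $g$. The characteristic function of $p_0\le p\le e\,p_0$, taken as a trial function, gives
\[
\liminf_{g\to\infty}\|j_1\|\ge(1-2\vartheta)\,e^{-2\vartheta}\Big(1-\frac{C_\vartheta}{\ln(p_0/\Lambda)}\Big).
\]
Letting $p_0\to\infty$ and then $\vartheta\to0$ shows that the top of the spectrum of $\K(0)$ tends to one. A current channel approaches criticality at infinite coupling and never reaches it at a finite one. We have not determined whether a light pole develops in this limit.

The action of \cite{hill2}, with the regulator (\ref{model}) and without standard model gauge fields, is the special case $D_L=D_R=0$. There $\kappa_H=g_0^2/g_c^2$. The semiclassical treatment of \cite{hill1,hill2} removes the relative time and finds $\delta g_0^2/g_c^2\sim\mu_H/M$. By (\ref{tune}), the large $N_c$ solution of that action does not follow this law for $\mu_H/M\to0$, whatever $\Lambda$ is. The difference resembles that between the threshold laws of Schr\"odinger operators in three and four dimensions \cite{ks}. For $\mu_H=88$~GeV and $M=6$~TeV the right side of (\ref{tune}) is about $0.9\%$, so at that point the bound does not imply a large numerical discrepancy.

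All our statements are exact for the model (\ref{model}) at leading order in $1/N_c$ and vanishing Higgs background. They do not cover mediator self--interactions, other gauges, or the spectrum in a non--zero condensate. The numerical constants in the mass bounds are not optimal.

\section{Conclusion}

For heavy vector exchange at large $N_c$, the expectation of \cite{bdm} that composite vectors cannot be lowered holds in a stronger and quantitative form. No assumption about the origin of small masses is needed. The Ward identity keeps the current channels away from criticality by at least the fermion residue $Z$, for all chiral couplings, so even a second, independent tuning cannot make them critical. Their resummed contact operators are no larger than at tree level. Their poles lie above $ZM/30$, and above $M/15$ for vector--like couplings up to the chiral transition. The orbital excitations of the doublet with non--zero spin stay heavy as well. Only the scalar can be tuned light, and this tuning remains quadratic up to a logarithm.

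\end{document}
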